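\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\bar U}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\brak}[1]{\langle#1\rangle}

\title[A short proof of the stability threshold near Couette]{A short proof of the Sobolev stability threshold for 2D shear flows near Couette}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bedrossian, Vicol and Wang on the Navier--Stokes equations on $\TT\times\RR$: a shear flow $(U(y),0)$ close to the Couette flow is stable, with enhanced dissipation, under perturbations whose vorticity has size $\eps\ll\nu^{1/2}$ in $H^N$, $N>1$. We measure each Fourier mode in time first and sum over the frequencies afterwards. In the resulting norms the nonlinearity, the nonlocal linear term and the variable part of the diffusion are all forcing terms in Kelvin's ordinary differential equation, and one product inequality controls them. No weighted energy or commutator estimate is needed, and the shear only has to satisfy $\norm{U'-1}_{H^{N+1}}\ll1$.
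\end{abstract}

\maketitle

\section{Introduction}

How large a disturbance a laminar flow can withstand at high Reynolds number is a classical question of hydrodynamic stability; see the survey \cite{BGM19}. We study it for the incompressible Navier--Stokes equations
\[
\partial_tV+V\cdot\nabla V+\nabla P=\nu\Delta V,\qquad \nabla\cdot V=0,
\]
on $\Omega=\TT\times\RR$, where $\TT=\RR/\ZZ$ and $0<\nu\le1$. A shear profile $U(y)$ generates the exact solution $(\bU,0)$, with $\bU(t)=e^{\nu t\partial_y^2}U$. The choice $U(y)=y$ is the Couette flow. If $V=(\bU,0)+u$, then the perturbation $u=(u^x,u^y)$ solves
\begin{equation}\label{eq:u}
\partial_tu+\bU\partial_xu+u\cdot\nabla u+(\bU'u^y,0)+\nabla P=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u(0)=u_{\rm in},
\end{equation}
where primes denote $y$-derivatives.

Let $\omega=\partial_xu^y-\partial_yu^x$. Write $h_0$ for the average of a function $h$ in $x$, and $h_{\neq}=h-h_0$. Incompressibility gives $u^y_0=0$, so that
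\begin{equation}\label{eq:BS}
u=(u_0^x-\partial_y\psi,\ \partial_x\psi),\qquad \Delta\psi=\omega_{\neq},\qquad \psi_0=0.
\end{equation}
We take the curl of \eqref{eq:u}, and we average its first component using $u\cdot\nabla u^x=\frac12\partial_x|u|^2-u^y\omega$. This gives
\begin{subequations}\label{eq:sys}
\begin{align}
(\partial_t+\bU\partial_x-\nu\Delta)\,\omega&=\bU''\partial_x\psi-u\cdot\nabla\omega,\\
(\partial_t+\bU\partial_x-\nu\Delta)\,u_0^x&=(\omega\,\partial_x\psi)_0 .
\end{align}
\end{subequations}

\subsection{The main result and earlier work}

The threshold problem asks for which $\gamma$ perturbations of size $\ll\nu^\gamma$ stay small and relax to a shear flow. The answer depends on the regularity. For the Couette flow one may take $\gamma=0$ in suitable Gevrey classes \cite{BMV16}, $\gamma=1/3$ in sufficiently high Sobolev spaces \cite{MZ22,WZ23}, and $\gamma=1/2$ for vorticity in $H^{\log}_xL^2_y$ \cite{MZ20}. Bedrossian, Vicol and Wang \cite{BVW} obtained $\gamma=1/2$ in $H^N$, for every $N>1$ and every shear in a $\nu$-independent neighborhood of the Couette flow. Our purpose is to give an elementary proof of their theorem. To state it, let
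\[
\omega^\sharp(t,x,y)=\omega\big(t,x+t\bU(t,y),y\big)
\]
be the vorticity in the frame that moves with the shear.

\begin{theorem}\label{thm:main}
For every $N>1$ there is a constant $C=C(N)\ge1$ with the following property. Let $0<\nu\le1$, let $u_{\rm in}$ be divergence free with vorticity $\omega_{\rm in}$, and suppose that
\begin{equation}\label{eq:hyp}
\delta:=\norm{U'-1}_{H^{N+1}}\le C^{-1},\qquad
\eps:=\norm{\omega_{\rm in}}_{H^N}+\norm{u_{\rm in}}_{L^2}\le C^{-1}\nu^{1/2}.
\end{equation}
Then the global solution of \eqref{eq:u} satisfies, with time norms taken over $(0,\infty)$,
\begin{subequations}\label{eq:concl}
\begin{align}
\norm{u}_{L^\infty L^2}+\norm{\omega_0}_{L^\infty H^N}+\nu^{1/2}\norm{\nabla\omega_0}_{L^2H^N}&\le C\eps,\label{eq:c1}\\
\norm{\omega^\sharp}_{L^\infty H^N}&\le C\eps,\label{eq:c2}\\
\norm{\omega^\sharp_{\neq}}_{L^2H^N}&\le C\eps\nu^{-1/6}.\label{eq:c3}
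\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
The hypothesis on the shear in \cite[Theorem 1.1]{BVW} is that $\norm{U'-1}_{H^s}+\norm{U''}_{H^s}$ is small for some $s\ge N+2$. The one in \eqref{eq:hyp} is weaker by two derivatives.
\end{remark}

\begin{remark}\label{rem:frame}
In the arXiv version of \cite[Theorem 1.1]{BVW}, the enhanced dissipation estimate \eqref{eq:c3} is printed with $\omega_{\neq}$ in place of $\omega^\sharp_{\neq}$. What is proved in Section 3 of that paper is the estimate in the moving coordinates, which is equivalent to \eqref{eq:c3}. The statement has to be read this way. We show in Appendix~\ref{app:frame} that the printed inequality is false already for the Couette flow, and that the sharp bound for $\norm{\omega_{\neq}}_{L^2H^N}$ is $C\eps\nu^{-1/6-N/3}$. The $L^2L^2$ norm is the same in both frames.
\end{remark}

\begin{remark}
The proof in \cite{BVW} is an energy estimate weighted by a time-dependent Fourier multiplier, as in \cite{Zil17,BGM17}. The multiplier has to be constructed, and then commuted with the mean flow, with $\bU''$ and with the Biot--Savart law. Later work on non-Couette shears reaches other settings with more machinery. A hypocoercive energy containing a singular integral operator treats a channel in \cite{BHIW}. A wave operator and a multiplier treat spectrally stable monotone shears at low regularity in \cite{LZ23}. Several multipliers and the full linear theory give $\gamma=1/3$ for such shears, up to times $c\nu^{-1}$, in \cite{BH24}. For the Couette flow itself there are arguments without multipliers: see \cite{MZ20}, which uses Duhamel's formula and paraproducts, and \cite{WZ26} for a channel. The proof below uses a scalar ODE and the inequalities of H\"older, Minkowski and Young. Beyond these it needs only the classical well-posedness of \eqref{eq:u} and standard facts about Sobolev spaces.
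\end{remark}

\begin{remark}
Several ingredients are borrowed. The coordinates of Section~\ref{sec:general} are those of \cite{BVW}, and go back to \cite{BM15}. The perturbative inversion of the Laplacian and the use of the momentum equation for $u_0^x$ are also in \cite{BVW}. Treating the whole transport term as a force, with $\partial_x\omega$ bounded in $L^1$ in time, is the strategy of Masmoudi and Zhao \cite{MZ20}. Placing the time norm inside the frequency sum is an idea of Chemin and Lerner \cite{CL95}, and its frequency-by-frequency form is familiar from \cite{LL11,DLSS21}. In \cite{CLWZ20} it is used for the $x$-frequency alone. Absorbing variable coefficients by $L^1$ maximal regularity is standard; see for instance \cite{DM12}. Our contribution is the observation that, if this order of norms is used for both frequencies in the moving frame, then every term of the near-Couette problem becomes perturbative, including the evolution of the coefficients.
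\end{remark}

We introduce the norms and treat the Couette flow in Section~\ref{sec:couette}. Section~\ref{sec:general} extends the argument to nearby shears and completes the proof for smooth data. Appendix~\ref{app:smooth} contains the routine passage to general data. Appendix~\ref{app:frame} justifies Remark~\ref{rem:frame} and is not used in the proof.

\subsection{The linearized problem, one frequency at a time}

For $U(y)=y$, set $z=x-ty$, $v=y$, and
\[
D=\partial_v-t\partial_z,\qquad \nabla_L=(\partial_z,D),\qquad \Delta_L=\partial_z^2+D^2 .
\]
The linearized vorticity equation becomes $\partial_tf=\nu\Delta_Lf$. As Kelvin observed \cite{Kel}, this is an ODE at each frequency $(k,\xi)$:
\[
\partial_t\hat f+\nu\lambda^2\hat f=0,\qquad \lambda=\lambda(t,k,\xi)=\sqrt{k^2+(\xi-kt)^2}.
\]
Two facts drive the proof. The first is that $\nu\int_0^\infty\lambda^2|\hat f|\,dt\le|\hat f(0)|$, a gain of two derivatives in $L^1$ in time. The second is the identity
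\begin{equation}\label{eq:orr}
\int_{\RR}\frac{k^2}{\lambda^2}\,dt=\int_\RR\frac{dt}{1+(t-\xi/k)^2}=\pi\qquad(k\ne0).
\end{equation}
This is a form of Orr's inviscid damping \cite{Orr}: the vertical velocity, whose size is $|k|\lambda^{-2}|\hat f|$, is integrable in time with no loss of regularity.

Neither fact gives a uniform bound in $L^1H^N$ for data in $H^N$, because different frequencies contribute at different times. For example, the integrand in \eqref{eq:orr} peaks at $t=\xi/k$. We therefore integrate in time before summing over the frequencies.

\subsection{Notation}

Frequencies are denoted by $\zeta=(k,\xi)\in2\pi\ZZ\times\RR$, so $k\neq0$ implies $|k|\ge1$. We put $\hat g(\zeta)=\int_\Omega e^{-i(kz+\xi v)}g\,dz\,dv$ and use the measure $\frac1{2\pi}\sum_k\int d\xi$. Thus $\widehat{gh}=\hat g*\hat h$ and $\norm{g}_{H^N}=\norm{\brak\zeta^N\hat g}_{L^2}$, where $\brak\zeta=(1+|\zeta|^2)^{1/2}$. Functions of $y$ or $v$ alone are regarded as functions on $\Omega$. The constants implicit in $\lesssim$, $\approx$ and $\ll$ depend only on $N$.

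We call $g$ \emph{regular} if $g\in C^1([0,\infty);H^j)$ for all $j$. In Sections~\ref{sec:couette} and~\ref{sec:general} we assume that $U'-1$ and $u_{\rm in}$ belong to $H^\infty=\bigcap_jH^j$, which makes all the unknowns regular (see Appendix~\ref{app:smooth}).

\section{The threshold for the Couette flow}\label{sec:couette}

Let $U(y)=y$, and let $f$, $m$, $\phi$ denote $\omega$, $u_0^x$, $\psi$ in the coordinates $(z,v)$. Then \eqref{eq:BS} and \eqref{eq:sys} read
\begin{equation}\label{eq:couette}
(\partial_t-\nu\Delta_L)f=-w\cdot\nabla_Lf,\qquad
(\partial_t-\nu\Delta_L)m=(f\partial_z\phi)_0,\qquad
\Delta_L\phi=f_{\neq},
\end{equation}
with $w=(m-D\phi,\ \partial_z\phi)$.

For $0\le T<\infty$ and $1\le p\le\infty$, define
\begin{equation}\label{eq:norms}
[g]_p=\Big\lVert\brak\zeta^N\norm{\hat g(\cdot,\zeta)}_{L^p([0,T])}\Big\rVert_{L^2_\zeta},
\qquad
\norm{g}_X=[g]_\infty+\nu[\Delta_Lg]_1 .
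\end{equation}
These norms are monotone in $|\hat g|$, and on $[0,T]$ we have
\begin{equation}\label{eq:embed}
\norm{g}_{L^\infty H^N}\le[g]_\infty,\qquad \norm{g}_{L^2H^N}=[g]_2 .
\end{equation}
If $g$ is regular, then $\hat g(\cdot,\zeta)$ is absolutely continuous for a.e.\ $\zeta$, and Minkowski's inequality gives $[g]_\infty\le\norm{g(0)}_{H^N}+\norm{\partial_tg}_{L^1H^N}$. Hence all these norms are finite for $g$ and its spatial derivatives. By dominated convergence $\norm g_X$ is continuous in $T$, and it equals $\norm{g(0)}_{H^N}$ at $T=0$.

\begin{theorem}\label{thm:couette}
If $U(y)=y$ and $\eps\ll\nu^{1/2}$, then $\norm f_X+\norm m_X\lesssim\eps$ for every $T$.
\end{theorem}

The proof rests on three lemmas about arbitrary regular functions $g,h$. They will serve unchanged for general shears.

\begin{lemma}[Products]\label{lem:prod}
If $\frac1p=\frac1{p_1}+\frac1{p_2}$, then $[gh]_p\lesssim[g]_{p_1}[h]_{p_2}$.
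\end{lemma}

\begin{proof}
Let $G(\zeta)=\norm{\hat g(\cdot,\zeta)}_{L^{p_1}}$ and $H(\zeta)=\norm{\hat h(\cdot,\zeta)}_{L^{p_2}}$. The inequalities of Minkowski and H\"older give $\norm{\widehat{gh}(\cdot,\zeta)}_{L^p}\le(G*H)(\zeta)$. Since $\brak\zeta^N\lesssim\brak{\zeta'}^N+\brak{\zeta-\zeta'}^N$, Young's inequality yields
\[
[gh]_p\lesssim[g]_{p_1}\norm{H}_{L^1}+\norm G_{L^1}[h]_{p_2}.
\]
Finally $\norm G_{L^1}\lesssim[g]_{p_1}$ and $\norm H_{L^1}\lesssim[h]_{p_2}$, because $\brak\zeta^{-N}\in L^2$ for $N>1$.
\end{proof}

\begin{lemma}[Kelvin's equation]\label{lem:kelvin}
We have $\norm g_X\le2\norm{g(0)}_{H^N}+2[(\partial_t-\nu\Delta_L)g]_1$.
\end{lemma}

\begin{proof}
Let $F=(\partial_t-\nu\Delta_L)g$. Then $\partial_t|\hat g|+\nu\lambda^2|\hat g|\le|\hat F|$ almost everywhere. So both $\sup_{[0,T]}|\hat g|$ and $\nu\int_0^T\lambda^2|\hat g|\,dt$ are at most $|\hat g(0)|+\int_0^T|\hat F|\,dt$. Multiply by $\brak\zeta^N$ and take the $L^2_\zeta$ norm.
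\end{proof}

\begin{lemma}[Dissipation and damping]\label{lem:mix}
We have
\begin{gather}
[\nabla_Lg]_2+[\partial_zg]_1\lesssim\nu^{-1/2}\norm g_X,\label{eq:diss}\\
[g_{\neq}]_1\le2\nu^{-1/3}\norm g_X,\qquad [g_{\neq}]_2\le2\nu^{-1/6}\norm g_X .\label{eq:ED}
\end{gather}
If $g_0=0$, then for $1\le p\le\infty$ we also have
\begin{equation}\label{eq:ID}
[\partial_zg]_p+[Dg]_\infty+[D^2g]_\infty\lesssim[\Delta_Lg]_\infty .
\end{equation}
\end{lemma}

\begin{proof}
At each frequency, $\int\lambda^2|\hat g|^2\,dt\le\sup_t|\hat g|\int\lambda^2|\hat g|\,dt$. By the Cauchy--Schwarz inequality in $\zeta$, we get $[\nabla_Lg]_2^2\le[g]_\infty[\Delta_Lg]_1\le\nu^{-1}\norm g_X^2$. For $k\neq0$, the Cauchy--Schwarz inequality in $t$ and \eqref{eq:orr} give
\[
\int|k\hat g|\,dt=\int\frac{|k|}{\lambda}\,\lambda|\hat g|\,dt\le\sqrt\pi\,\norm{\lambda\hat g}_{L^2_t}.
\]
Thus $[\partial_zg]_1\le\sqrt\pi\,[\nabla_Lg]_2$, and \eqref{eq:diss} follows.

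For $k\ne0$ we have $\nu^{2/3}\lambda^2\ge1$ outside the time interval $|t-\xi/k|\le\nu^{-1/3}$. Therefore
$[g_{\neq}]_1\le2\nu^{-1/3}[g]_\infty+\nu^{2/3}[\Delta_Lg]_1$.
Together with $[g_{\neq}]_2^2\le[g]_\infty[g_{\neq}]_1$, this proves \eqref{eq:ED}.

If $g_0=0$, then $1\le|k|\le\lambda$ on the support of $\hat g$. So $|\widehat{Dg}|$ and $|\widehat{D^2g}|$ are at most $|\widehat{\Delta_Lg}|$, while $|\widehat{\partial_zg}|\le k^2\lambda^{-2}|\widehat{\Delta_Lg}|$. The factor $k^2\lambda^{-2}$ is at most $1$, so by \eqref{eq:orr} its $L^p_t$ norm is at most $\pi$. This proves \eqref{eq:ID}.
\end{proof}

Lemma~\ref{lem:prod} and \eqref{eq:diss} control transport by any regular vector field $w=(w^1,w^2)$:
\begin{equation}\label{eq:transport}
[w\cdot\nabla_Lg]_1\lesssim[w^1]_\infty[\partial_zg]_1+[w^2]_2[Dg]_2
\lesssim\nu^{-1/2}\big([w^1]_\infty+[w^2]_2\big)\norm g_X .
\end{equation}
This estimate is the source of the exponent $1/2$.

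\begin{proof}[Proof of Theorem~\ref{thm:couette}]
Let $E(T)=\norm f_X+\norm m_X$. Since $\partial_yu_0^x=-\omega_0$, we have $E(0)\lesssim\eps$. By \eqref{eq:ID}, $[w^1]_\infty+[w^2]_2+[\partial_z\phi]_1\lesssim E$. Applying Lemma~\ref{lem:kelvin} to \eqref{eq:couette}, and then \eqref{eq:transport} and Lemma~\ref{lem:prod}, we find a constant $C_1=C_1(N)$ such that
\begin{equation}\label{eq:boot}
E(0)\le C_1\eps,\qquad E(T)\le C_1\big(\eps+\nu^{-1/2}E(T)^2\big)\quad\text{for all }T.
\end{equation}
We may assume $\eps>0$. If $4C_1^2\eps<\nu^{1/2}$, then \eqref{eq:boot} forbids the value $E(T)=2C_1\eps$. As $E$ is continuous, $E(T)<2C_1\eps$ for all $T$.
\end{proof}

\section{Shear flows near Couette}\label{sec:general}

Now let $U$ satisfy \eqref{eq:hyp}. The heat flow gives $\norm{\bU'(t)-1}_{H^{N+1}}\le\delta$ for all $t$. For small $\delta$ we thus have $\frac12\le\bU'\le\frac32$, and $\bU(t,\cdot)$ is a diffeomorphism of $\RR$.

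\subsection{The moving coordinates}

Following \cite{BVW}, set
\[
z=x-t\bU(t,y),\qquad v=\bU(t,y).
\]
Let $f$, $m$, $\phi$, $a$, $b$ denote $\omega$, $u_0^x$, $\psi$, $\bU'$, $\bU''$, written as functions of $(t,z,v)$. Averages in $x$ become averages in $z$. Since $\partial_t\bU=\nu\bU''$, the chain rule gives
\begin{equation}\label{eq:chain}
\partial_x\mapsto\partial_z,\qquad \partial_y\mapsto aD,\qquad \partial_y^2\mapsto a^2D^2+bD,\qquad \partial_t+\bU\partial_x\mapsto\partial_t+\nu bD .
\end{equation}
In the operator $\partial_t+\bU\partial_x-\nu\Delta$ the two terms containing $b$ cancel, and it becomes
\[
\cL=\partial_t-\nu\Delta_L-\nu(a^2-1)D^2 .
\]
The functions $\bU'-1$ and $\bU''$ solve the heat equation and do not depend on $x$, so they are annihilated by $\partial_t+\bU\partial_x-\nu\Delta$. Together with \eqref{eq:BS} and \eqref{eq:sys}, this gives
\begin{subequations}\label{eq:full}
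\begin{gather}
\cL(a-1)=0,\qquad \cL b=0,\label{eq:ab}\\
\Delta_L\phi=f_{\neq}-(a^2-1)D^2\phi-bD\phi,\qquad \phi_0=0,\label{eq:phi}\\
\cL f=b\,\partial_z\phi-w\cdot\nabla_Lf,\qquad \cL m=(f\partial_z\phi)_0,\label{eq:fm}
\end{gather}
\end{subequations}
where now $w=(m-aD\phi,\ a\partial_z\phi)$.

\subsection{Comparison of the coordinate systems}

\begin{lemma}\label{lem:comp}
For small $\delta$ and $g\in H^N(\Omega)$, the function $(z,y)\mapsto g(z,\bU(t,y))$ has $H^N$ norm $\approx\norm g_{H^N}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $n=\lceil N\rceil$. By Sobolev embedding and $\bU'\ge\frac12$, the derivatives of orders $1,\dots,n$ of $\bU(t,\cdot)$ and of its inverse are bounded in terms of $N$. By the chain rule, composition with either map is bounded on $L^2$ and on $H^n$. By interpolation it is bounded on $H^N$.
\end{proof}

Recalling that $\partial_yu_0^x=-\omega_0$, we deduce from \eqref{eq:hyp} that
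\begin{equation}\label{eq:data}
\norm{a(0)-1}_{H^N}+\norm{b(0)}_{H^N}\lesssim\delta,\qquad
\norm{f(0)}_{H^N}+\norm{m(0)}_{H^N}\lesssim\eps .
\end{equation}

\subsection{The main estimate}

\begin{theorem}\label{thm:general}
If $\delta\ll1$ and $\eps\ll\nu^{1/2}$, then for every $T$,
\[
\norm{a-1}_X+\norm b_X\lesssim\delta,\qquad \norm f_X+\norm m_X+[\Delta_L\phi]_\infty\lesssim\eps .
\]
\end{theorem}

Let us first deduce Theorem~\ref{thm:main}, letting $T\to\infty$ and using \eqref{eq:embed} and Lemma~\ref{lem:comp} throughout. Since $\omega^\sharp(t,x,y)=f(t,x,\bU(t,y))$, the bound on $[f]_\infty$ gives \eqref{eq:c2}, and \eqref{eq:ED} gives \eqref{eq:c3}. The bound on $\omega_0=\omega^\sharp_0$ follows from \eqref{eq:c2}. In the new coordinates $\partial_y\omega_0$ is $aDf_0$, and $[aDf_0]_2\lesssim\nu^{-1/2}\eps$ by Lemma~\ref{lem:prod} and \eqref{eq:diss}. Finally $u$ is $(m-aD\phi,\partial_z\phi)$, which is $O(\eps)$ in $L^\infty L^2$ by \eqref{eq:ID}, and the Jacobian of $(x,y)\mapsto(z,v)$ is $\bU'\approx1$. This proves \eqref{eq:c1}.

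\subsection{Proof of Theorem~\ref{thm:general}}

By Lemma~\ref{lem:prod}, every regular $g$ satisfies
\[
\nu[(a^2-1)D^2g]_1\lesssim[a^2-1]_\infty\,\nu[\Delta_Lg]_1\le[a^2-1]_\infty\norm g_X .
\]
Hence Lemma~\ref{lem:kelvin} gives
\begin{equation}\label{eq:L}
\norm g_X\lesssim\norm{g(0)}_{H^N}+[\cL g]_1+[a^2-1]_\infty\norm g_X .
\end{equation}
We apply this inequality to the coefficients first, and then to the solution.

\subsubsection{The coefficients}
Let $A(T)=\norm{a-1}_X+\norm b_X$. Since $a^2-1=2(a-1)+(a-1)^2$, Lemma~\ref{lem:prod} gives $[a^2-1]_\infty\lesssim A+A^2$. So \eqref{eq:L}, \eqref{eq:ab} and \eqref{eq:data} imply
\[
A(0)\lesssim\delta,\qquad A\lesssim\delta+A^2+A^3 .
\]
As $A$ is continuous in $T$ and $\delta\ll1$, it follows that $A\lesssim\delta$ for all $T$. Consequently
\begin{equation}\label{eq:coef}
[a^2-1]_\infty+[b]_\infty\lesssim\delta,\qquad [ag]_p\lesssim[g]_p ,
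\end{equation}
and the last term in \eqref{eq:L} can be absorbed into the left side.

\subsubsection{The velocity}
Let $E(T)=\norm f_X+\norm m_X$. From \eqref{eq:phi}, Lemma~\ref{lem:prod}, \eqref{eq:coef} and \eqref{eq:ID},
\[
[\Delta_L\phi]_\infty\lesssim[f]_\infty+\delta\big([D^2\phi]_\infty+[D\phi]_\infty\big)\lesssim E+\delta[\Delta_L\phi]_\infty .
\]
Thus $[\Delta_L\phi]_\infty\lesssim E$. Using \eqref{eq:ID} and \eqref{eq:coef} once more, we obtain
\begin{equation}\label{eq:w}
[w^1]_\infty+[w^2]_2+[\partial_z\phi]_1\lesssim E .
\end{equation}

\subsubsection{The vorticity and the mean flow}
We estimate the right sides in \eqref{eq:fm} by Lemma~\ref{lem:prod}, \eqref{eq:transport}, \eqref{eq:coef} and \eqref{eq:w}:
\begin{equation}\label{eq:force}
\begin{aligned}
[\cL f]_1&\lesssim[b]_\infty[\partial_z\phi]_1+[w\cdot\nabla_Lf]_1\lesssim\delta E+\nu^{-1/2}E^2,\\
[\cL m]_1&\lesssim[f]_\infty[\partial_z\phi]_1\lesssim E^2 .
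\end{aligned}
\end{equation}
Now \eqref{eq:L} and \eqref{eq:data} give $E\lesssim\eps+\delta E+\nu^{-1/2}E^2$. After absorbing $\delta E$, this is \eqref{eq:boot}. We conclude as before that $E\lesssim\eps$ for all $T$, and hence also $[\Delta_L\phi]_\infty\lesssim\eps$. \qed

\appendix

\section{Regularity and approximation}\label{app:smooth}

We use the classical well-posedness theory in two dimensions, in the following form. If $U'-1$ and the divergence-free field $u_{\rm in}$ lie in $H^{N+1}$, then \eqref{eq:u} has a unique solution $u\in C([0,\infty);H^{N+1})$. If they lie in $H^\infty$, then $u\in C([0,\infty);H^\infty)$. The unbounded coefficient $\bU$ does not affect the usual energy proof, since $\bU\partial_x$ is skew-adjoint and only derivatives of $\bU$ enter the estimates.

For data in $H^\infty$, the functions $\omega$, $u_0^x$, $\psi$, $\bU'-1$, $\bU''$ belong to $C([0,\infty);H^\infty)$. So do their images under $\partial_t+\bU\partial_x$, by \eqref{eq:sys}, the heat equation, and the identity
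\[
\Delta(\partial_t+\bU\partial_x)\psi=(\partial_t+\bU\partial_x)\omega_{\neq}+2\bU'\partial_x\partial_y\psi+\bU''\partial_x\psi .
\]
On bounded time intervals, the map $(x,y)\mapsto(z,v)$ and its inverse have bounded spatial derivatives of every positive order. By \eqref{eq:chain}, the functions $f$, $m$, $\phi$, $a-1$, $b$ are therefore regular.

For general data satisfying \eqref{eq:hyp}, take $U_n=e^{\partial_y^2/n}U$ and $u_{{\rm in},n}=e^{\Delta/n}u_{\rm in}$. This increases neither $\delta$ nor $\eps$, so the corresponding solutions obey \eqref{eq:concl}. Moreover $\norm{\bU_n(t)-\bU(t)}_{H^1}\le\norm{U''}_{H^1}/n$ for all $t$. The full velocities satisfy
\[
\frac{d}{dt}\norm{V_n-V}_{L^2}^2\le2\norm{\nabla V}_{L^\infty}\norm{V_n-V}_{L^2}^2 ,
\]
and $\nabla V$ is bounded on bounded time intervals because $N>1$. Hence $u_n\to u$ in $C([0,T];L^2)$ for every $T$. Since $\omega_n$ is bounded in $L^\infty L^2$ and $\bU_n\to\bU$ uniformly, also $\omega_n^\sharp\to\omega^\sharp$ in distributions. The bounds \eqref{eq:concl} pass to the limit by weak lower semicontinuity.

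\section{Enhanced dissipation in the fixed frame}\label{app:frame}

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:main}, with $C$ enlarged if necessary,
\[
\norm{\omega^\sharp_{\neq}(t)}_{H^N}\le C\eps e^{-\nu^{1/3}t/8},\qquad
\norm{\omega_{\neq}}_{L^2H^N}\le C\eps\nu^{-1/6-N/3}.
\]
For $U(y)=y$ and every small $\nu$, there are data satisfying \eqref{eq:hyp}, with $\eps>0$, for which $\norm{\omega_{\neq}}_{L^2H^N}\gtrsim\eps\nu^{-1/6-N/3}$.
\end{proposition}

\begin{proof}
We use a standard time weight (compare \cite{BH24}). Let $\theta(t,k)=e^{\nu^{1/3}t/8}$ for $k\ne0$ and $\theta(t,0)=1$, and replace $\hat g$ by $\theta\hat g$ in \eqref{eq:norms}. Lemma~\ref{lem:prod} remains true because $\theta(t,k)\le\theta(t,l)\theta(t,k-l)$, and Lemma~\ref{lem:mix} is unchanged. In Lemma~\ref{lem:kelvin}, the time derivative of $\theta$ adds $\frac14\nu^{1/3}[g_{\neq}]_1$ to the right side. This is at most $\frac12\norm g_X$ by \eqref{eq:ED}, so that lemma holds with $4$ in place of $2$. The proof of Theorem~\ref{thm:general} now applies word for word and gives the first bound. The chain rule and interpolation, as in Lemma~\ref{lem:comp}, give $\norm{\omega_{\neq}(t)}_{H^N}\lesssim(1+t)^N\norm{\omega^\sharp_{\neq}(t)}_{H^N}$. The second bound follows by integrating in time.

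For the lower bound, fix a real function $h\ne0$ whose Fourier transform is supported in $R=\{|k|=2\pi,\ |\xi|\le1\}$. Take $\omega_{\rm in}$ proportional to $h$ and $u_{\rm in}=(-\partial_y,\partial_x)\Delta^{-1}\omega_{\rm in}$, normalized so that $\eps=\nu$. For $\zeta\in R$ and $t\le\nu^{-1/3}$ we have $\nu\int_0^t\lambda^2\,d\tau\lesssim1$. Here $\cL=\partial_t-\nu\Delta_L$, so Duhamel's formula gives, for some absolute $c>0$,
\[
|\hat f(t,\zeta)|\ge c\,|\hat f(0,\zeta)|-\int_0^t|\widehat{\cL f}(\tau,\zeta)|\,d\tau .
\]
By \eqref{eq:force} with $\delta=0$, we have $[\cL f]_1\lesssim\nu^{-1/2}\eps^2=\nu^{1/2}\eps$. For small $\nu$ it follows that $\norm{\hat f(t)}_{L^2(R)}\gtrsim\eps$ on $[0,\nu^{-1/3}]$. Now $\hat\omega(t,k,\xi-kt)=\hat f(t,k,\xi)$, and $|\xi-kt|\ge t$ on $R$ when $t\ge1$. Hence $\norm{\omega_{\neq}(t)}_{H^N}\gtrsim t^N\eps$ for $1\le t\le\nu^{-1/3}$. Squaring and integrating over this interval proves the claim.
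\end{proof}

\end{document}
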